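\documentclass{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{prop}[Theo]{Proposition}
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{definition}[Theo]{Definition}
\newtheorem{remark}[Theo]{Remark}

\begin{document}

\begin{center}
\Large{Global smooth solutions for hierarchical reaction cross-diffusion systems\\ with any number of species}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We consider the triangular SKT system for $N$ species ranked in a hierarchy, each of them avoiding all those which precede it, with fully coupled Lotka--Volterra competition and without self-diffusion. We prove that its solutions are global and smooth, for every $N$, in every dimension, and without any smallness assumption. The same holds for every triangular system in which all species have self-diffusion. In the presence of intraspecific competition, the solutions satisfy at positive times a bound which is independent of the initial data. The main step shows that, near a large peak of one species, the species which avoid it exert almost no competition. It relies on pointwise duality estimates and on a logarithmic entropy.
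\end{abstract}

\section{Introduction}

This paper is about the global regularity of the solutions $u=(u_1,\dots,u_N)\ge0$ of
\begin{align}
\label{sys1} \pa_t u_i-\Delta\Big[\Big(d_i+\sum_{j\le i}a_{ij}u_j\Big)u_i\Big]=u_i\Big(r_i-\sum_{j=1}^N b_{ij}u_j\Big)&\qquad\text{in }\R_+\times\Om,\\
\label{sys2} \nabla u_i\cdot\nu=0&\qquad\text{on }\R_+\times\pa\Om,\\
\label{sys3} u_i(0,\cdot)=u_{i,in}&\qquad\text{in }\Om,
\end{align}
for $1\le i\le N$. Here $\Om$ is a smooth bounded domain of $\R^m$ with outer normal $\nu$, and the set $\cP$ of constant coefficients satisfies
\begin{equation}\label{cdt}
d_i>0,\qquad a_{ij}\ge0,\qquad r_i\in\R,\qquad b_{ij}\ge0,
\end{equation}
together with the hierarchy condition
\begin{equation}\label{H}\tag{H}
\text{if } 2\le n\le k<j\le N,\quad a_{jj}=0\ \text{ and }\ a_{jk}>0,\qquad\text{then } a_{jn}>0\ \text{ and }\ a_{nn}=0 .
\end{equation}
Condition \eqref{H} only concerns which coefficients vanish, and puts no restriction on their size. It holds in the two basic situations:
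\begin{itemize}
\item[(A)] \emph{no self-diffusion}: $a_{ii}=0$ for all $i$, and $a_{ij}>0$ for all $j<i$;
\item[(B)] \emph{self-diffusion}: $a_{ii}>0$ for all $i\ge3$, the other $a_{ij}\ge0$ being arbitrary.
\end{itemize}
It is empty for $N=2$, and it holds for every three-species system without self-diffusion.

The model goes back to Shigesada, Kawasaki and Teramoto \cite{SKT}. The unknown $u_i$ is the density of the $i$-th population. The cross-diffusion coefficient $a_{ij}$, $j<i$, measures how strongly this population is driven away by the $j$-th one, and the self-diffusion coefficient $a_{ii}$ measures its response to its own crowding. Case (A) thus describes a linear dominance hierarchy. Only the motion is hierarchical: every species may compete with every other one.

This last coupling is the source of the difficulty. If the reaction terms were triangular too, one could solve the equations one after the other. In \eqref{sys1}, the regularity of $u_1$ depends on the concentration of $u_N$. That concentration is governed by a diffusion rate which involves $u_2,\dots,u_{N-1}$, and bounds for these densities depend in turn on the regularity of $u_1$. For two species without self-diffusion, the maximum principle for $u_1$ bounds all diffusion rates from the start. From three species on, it no longer does.

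\subsection{Main Theorem}

We work with the following solutions.

\begin{definition}\label{def:sol}
Let $\max(m,2)<p<\infty$ and $0\le u_{in}\in W^{1,p}(\Om)^N$. A \textbf{global smooth solution} is a nonnegative function
$u\in C(\R_+;W^{1,p}(\Om)^N)\cap C^\infty(]0,\infty[\times\ov\Om)^N$ which satisfies \eqref{sys1}--\eqref{sys2} pointwise for $t>0$, and \eqref{sys3}.
\end{definition}

\begin{Theo}\label{main}
Let $N\ge1$, let $\Om$ be a smooth bounded domain of $\R^m$, $m\ge1$, and assume \eqref{cdt} and \eqref{H}. Let $u_{in}$ be as in Definition \ref{def:sol}.

\noindent\textbf{i)} System \eqref{sys1}--\eqref{sys3} has a unique global smooth solution $u$.

\noindent\textbf{ii)} For all $\tau\in]0,1]$ and $L>0$ there are $\theta\in]0,1[$ and $C>0$, depending only on $\Om,\cP,\tau,L$, such that for all $t\ge0$
\begin{equation}\label{smoothing}
\|u(t)\|_{L^1(\Om)}\le L\quad\Longrightarrow\quad \|u(t+\tau)\|_{C^{1,\theta}(\ov\Om)}\le C .
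\end{equation}

\noindent\textbf{iii)} If $b_{ii}>0$ for all $i$, then for every $\tau>0$
\begin{equation}
\sup_{t\ge\tau}\|u(t)\|_{C^{1,\theta}(\ov\Om)}\le C,
\end{equation}
where $\theta$ and $C$ depend only on $\Om,\cP,\tau$, and not on $u_{in}$.
\end{Theo}

\begin{remark}
By iii), all solutions lie after time $1$ in one compact subset of $W^{1,p}(\Om)^N$.

For i) and ii), the proof only uses that the growth rates $g_i(u)=r_i-\sum_jb_{ij}u_j$ are smooth and satisfy $-C(1+|u|)\le g_i(u)\le C$ for $u\ge0$.

Condition \eqref{H} is used once, in Section \ref{sec:existence}, and it is not needed if $m=1$. For $m\ge2$ we do not know whether it can be removed. The simplest cases left open are $N=3$ with $a_{22}>0$, $a_{32}>0$, $a_{33}=0$, and chains of four or more species without self-diffusion in which each species avoids only its predecessor.
\end{remark}

\subsection{In the literature}

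Local smooth solutions and continuation criteria are provided by the theory of Amann \cite{AmannII,AmannIII,Amann93}.

Most global results concern two species. In the triangular case, Desvillettes and Trescases \cite{DT} and Trescases \cite{Tres} built global weak solutions in any dimension, for rates given by power laws. The paper \cite{Tres}, which treats the cases with and without self-diffusion together by duality and a logarithmic entropy, is our starting point. Global regular solutions were obtained by Lou, Ni and Wu \cite{LNW} in the plane, and in any dimension in the presence of self-diffusion in \cite{CLY,HNP,GMT}. Without self-diffusion, Bouton, Desvillettes and Dietert \cite{BDD} reached dimension $m\le4$. Very recently, Bai, Guo and Zhou \cite{BGZ} proved global existence and boundedness in every dimension for the two-species system, triangular or not. Global existence in Theorem \ref{main} is therefore new only for $N\ge3$.

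For more species, global weak solutions were constructed by Chen, Daus and J\"ungel \cite{CDJ} under detailed balance or weak cross-diffusion, and by Moussa \cite{Moussa} for triangular systems with bounded rates. Global bounded or smooth solutions are known for small data \cite{DM}, for coercive systems in the plane \cite{Le16}, and for some systems with equal rates \cite{Le19}. The closest work is that of Bertolino \cite{Bert} on $N$-species triangular systems without self-diffusion on the torus. It contains a local theory and blow-up criteria for every $N$, and global existence for $N=2$, $m\le2$. To our knowledge, global regularity for large data in arbitrary dimension was open for each $N\ge3$, both in case (A) and in case (B).

Several of our tools are borrowed. The $L^2$ duality estimate goes back to Pierre and Schmitt \cite{PS}. Pointwise comparison for the inverse Laplacian of a density was developed by Fujie and Jiang \cite{FJ} for chemotaxis with local sensing. We use the H\"older estimate of \cite{BDD} for the species whose rate is already known to be bounded. Our entropy is a local version, in the spirit of Moser \cite{Moser}, of the one in \cite{Tres}. The linear estimates of Section \ref{sec:linear} follow known arguments, which are credited there, and the analysis of a large maximum is also central in \cite{BGZ}. The new ingredient is Proposition \ref{prop:noself}, which controls the competition exerted by species whose diffusion rates have no known upper bound.

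\subsection{Notations}\label{sec:not}

We set
\[
\mu_i:=d_i+\sum_{j\le i}a_{ij}u_j,\qquad P_i:=\mu_iu_i,\qquad g_i:=r_i-\sum_jb_{ij}u_j,\qquad \bar r:=\max(0,r_1,\dots,r_N).
\]
The mean of $h$ over $\Om$ is $\mean h$. For $x\in\ov\Om$ and $z=(t,x)$ we write $B_r(x):=\{x'\in\Om:|x'-x|<r\}$ and $Q_r(z):=\,]t-r^2,t]\times B_r(x)$. H\"older norms in $(t,x)$ refer to the parabolic distance. We fix $r_\Om\in]0,1]$ such that the Poincar\'e--Wirtinger inequality holds on every $B_r(x)$, $r\le r_\Om$, with constant $C(\Om)r$. The Neumann heat semigroup is $e^{s\Delta}$, and its kernel is $K_s(x,x')$.

In Sections \ref{sec:apriori} and \ref{sec:step}, $\tau\in]0,1]$ and $L>0$ are fixed, and $u$ is any nonnegative solution of \eqref{sys1}--\eqref{sys2} which is smooth on $[0,\tau]\times\ov\Om$ and satisfies $\|u(0)\|_{L^1}\le L$. Estimates are made on intervals $[t_*,\tau]$ with $0<t_*<\tau$. Unless other arguments are displayed, positive constants and exponents depend only on $\Om,\cP,\tau,L,t_*$, and never on the solution.

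\subsection{Plan of the paper}

In Section \ref{sec:apriori} we attach a bounded potential to each species. This gives estimates which hold whatever the size of the diffusion rate, but which are only critical for the parabolic scaling. Section \ref{sec:linear} collects linear estimates. Section \ref{sec:step} is the core of the paper: it shows how to bound $u_n$ once $u_1,\dots,u_{n-1}$ are bounded. Theorem \ref{main} is deduced by induction in Section \ref{sec:existence}.

\section{\emph{A priori} estimates}\label{sec:apriori}

\subsection{Basic estimates}

Integration of \eqref{sys1} over $\Om$ gives
\begin{equation}\label{massode}
\frac{\mathrm d}{\mathrm dt}\int_\Om u_i\le\bar r\int_\Om u_i-\frac{b_{ii}}{|\Om|}\Big(\int_\Om u_i\Big)^2 .
\end{equation}
In particular
\begin{equation}\label{mass}
\int_\Om u_i(t)+\int_\Om\mu_i(t)\le C\qquad(0\le t\le\tau).
\end{equation}

We also recall the Gaussian bounds and the Harnack inequality for the Neumann heat kernel (see \cite{GSC} and \cite[Chapter 5]{SC}). There is $C_1=C_1(\Om)\ge1$ such that, for $0<s<s'$ and $x,x',x''\in\ov\Om$,
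\begin{gather}
\label{K1} C_1^{-1}e^{-C_1|x-x'|^2/s}\le\min(s,1)^{m/2}K_s(x,x')\le C_1e^{-|x-x'|^2/(C_1s)},\\
\label{K2} K_s(x,x'')\le K_{s'}(x',x'')\exp\Big(C_1\frac{s'}s+C_1\frac{|x-x'|^2}{s'-s}\Big).
\end{gather}
In particular $\int_\Om|x-x'|^2K_s(x,x')\dd x'\le Cs$. Moreover $K_s\to|\Om|^{-1}$ uniformly and exponentially fast as $s\to\infty$.

\subsection{Duality estimate}

Define
\[
\cN h:=\int_0^\infty\big(e^{s\Delta}h-\mean h\big)\dd s+C_0\mean h,
\]
with $C_0=C_0(\Om)$ so large that the kernel of $\cN$ is nonnegative. This operator is symmetric. We have $-\Delta\cN h=h-\mean h$ with the Neumann condition, and $\cN\Delta h=\mean h-h$ whenever $\nabla h\cdot\nu=0$.

\begin{lem}\label{lem:pot}
For each $j$ and each $t_*$, we have $0\le\cN u_j\le C$ on $[t_*,\tau]\times\ov\Om$, and there is a smooth function $w_j$ on this set such that
\begin{equation}\label{pot}
|w_j|\le C,\qquad \pa_tw_j\ge P_j,\qquad \Delta w_j=u_j-\mean{u_j},\qquad\nabla w_j\cdot\nu=0 .
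\end{equation}
\end{lem}

\begin{proof}
We drop the index $j$ and set $\Psi:=\cN u\ge0$. Since $\cN$ preserves order,
\begin{equation}\label{Psi}
\pa_t\Psi\le\mean P-P+\bar r\Psi .
\end{equation}
Let $E:=\int_\Om u\Psi$, so that $E'=2\int_\Om u\,\pa_t\Psi$. By \eqref{mass} and the Cauchy--Schwarz inequality, $\mean P\le C(\int_\Om\mu u^2)^{1/2}$. Hence
\begin{equation}\label{dual}
E'+\int_\Om\mu u^2\le C(1+E).
\end{equation}
Splitting the integral which defines $\cN$ at $s=\varepsilon\in]0,1]$, we get $E\le\varepsilon\|u\|_{L^2}^2+C\varepsilon^{-m/2}$, and thus $E^{1+2/m}\le C(1+\|u\|^2_{L^2})$. As $\mu\ge d$, \eqref{dual} yields $E'\le C-cE^{1+2/m}$. Therefore $E\le C$ on $[t_*/2,\tau]$, and integrating \eqref{dual} we obtain $\int_{t_*/2}^\tau\mean P\dd t\le C$.

Next, $-P\le-du\le d\Delta\Psi$, so that \eqref{Psi} implies $\pa_t\Psi-d\Delta\Psi\le\mean P+\bar r\Psi$. The term $\mean P$ does not depend on $x$, and $\|\Psi(t_*/2)\|_{L^1}\le C$. By comparison and \eqref{K1}, $\Psi\le C$ for $t\ge t_*$. It remains to take
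\[
w(t):=-\Psi(t)+\int_{t_*}^t\Big(\mean P+\bar r\sup_{[t_*,\tau]\times\Om}\Psi\Big)\dd t'.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:crit}
Let $x\in\ov\Om$, $t\in[t_*,\tau]$, $0<r\le1$, $D\ge1$ and $0\le s_1\le s_2\le t-t_*$. For every $j$,
\begin{align}
\label{timeint}&\int_{t_*}^\tau P_j(t',x)\dd t'\le C,\\
\label{morrey}&\int_{B_r(x)}u_j(t)\le Cr^{m-2},\\
\label{future}&\int_0^{\tau-t}\big[e^{Ds\Delta}u_j(t+s)\big](x)\dd s\le C,\\
\label{past}&\int_{s_1}^{s_2}\big[e^{Ds\Delta}P_j(t-s)\big](x)\dd s\le C+D\int_{s_1}^{s_2}\big[e^{Ds\Delta}u_j(t-s)\big](x)\dd s .
\end{align}
\end{lem}

\begin{proof}
Estimate \eqref{timeint} is immediate from \eqref{pot}. Estimate \eqref{morrey} follows from the lower bound in \eqref{K1} and the identity, at fixed time,
\begin{equation}\label{ident}
\int_0^{r^2}e^{s\Delta}u_j\dd s=e^{r^2\Delta}w_j-w_j+r^2\mean{u_j}.
\end{equation}
For the last two estimates, we integrate in $s$ the inequalities
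\begin{align*}
\frac{\mathrm d}{\mathrm ds}\,e^{Ds\Delta}w_j(t+s)&\ge D\,e^{Ds\Delta}\big(u_j-\mean{u_j}\big)(t+s),\\
\frac{\mathrm d}{\mathrm ds}\,e^{Ds\Delta}w_j(t-s)&\le e^{Ds\Delta}\big(Du_j-P_j\big)(t-s).\qedhere
\end{align*}
\end{proof}

The two directions of time play different roles. By \eqref{future}, the heat potential of $u_j$ over the future is bounded for every $D$. The effect of $u_j$ on the other species is measured instead by its potential over the past, with a large $D$, and \eqref{past} is of use for this only where $\mu_j>D$.

\subsection{Subcritical species}

\begin{definition}
Species $j$ is \textbf{bounded} if, for each $t_*$, $u_j\le C$ on $[t_*,\tau]\times\Om$. It is \textbf{subcritical} if, for each $t_*$, there are $C$ and $\alpha\in]0,1]$ such that
\[
\iint_{Q_r(z)}u_j\le Cr^{m+\alpha}\qquad\text{whenever }Q_r(z)\subset[t_*,\tau]\times\Om .
\]
In both cases the constants are uniform in the sense of Section \ref{sec:not}.
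\end{definition}

A bounded species is subcritical. If species $j$ is subcritical, then for $D\ge1$ and $t_*\le t-s\le t\le\tau$,
\begin{equation}\label{subpot}
\int_0^se^{D\sigma\Delta}u_j(t-\sigma)\dd\sigma\le C(D)\,s^{\alpha/2}\qquad\text{on }\ov\Om .
\end{equation}
Indeed, by \eqref{K1} and a covering of $\Om$ by balls of radius $\rho=2^{-k}\sqrt s$, the range $\rho^2/4\le\sigma\le\rho^2$ contributes at most $C(D)\rho^\alpha$.

\begin{lem}\label{lem:sub}
Species $j$ is subcritical if $a_{jj}>0$. It is also subcritical if all species $k$ such that $a_{jk}>0$ are bounded.
\end{lem}

\begin{proof}
If $a_{jj}>0$, then \eqref{timeint} bounds $\int_{t_*}^\tau u_j^2(t,x)\dd t$ for every $x$. The Cauchy--Schwarz inequality gives the claim with $\alpha=1$.

For the second statement we use the following case of \cite[Theorem 4]{BDD}. \emph{Let $a$ lie between two positive constants. Let $W\ge0$ solve $a\,\pa_tW-\Delta W=F$ on $]0,T]\times\Om$ with the Neumann condition, $W(0)=0$ and $\pa_tW\ge0$. Then $\|W\|_{C^\alpha([0,T]\times\ov\Om)}\le C\|F\|_{L^\infty}$, where $\alpha\in]0,1[$ and $C$ depend only on $\Om$, $T$ and the bounds for $a$.}

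Let $t_1:=t_*/2$. By assumption $d_j\le\mu_j\le C$ for $t\ge t_1$. Let $v\ge0$ solve the linear Neumann problem $\pa_tv=\Delta(\mu_jv)$, $v(t_1)=u_j(t_1)$. Then $\mean v$ is constant, and $u_j\le e^{\bar r}v$ by comparison. The function
\[
\omega(t):=\sup_\Om\cN u_j(t_1)-\cN v(t)+\int_{t_1}^t\mean{\mu_jv}\dd t'
\]
satisfies $\pa_t\omega=\mu_jv=\mu_j(\Delta\omega+\mean v)$. By Lemma \ref{lem:pot} and the maximum principle, $0\le\omega\le C$. We apply the quoted result to $W=(t-t_1)\omega$, with $a=1/\mu_j$ and $F=\omega/\mu_j+(t-t_1)\mean v$. It bounds $\omega$ in $C^\alpha$ for $t\ge t_*$. Identity \eqref{ident}, written for $(v,\omega)$, then gives $\int_{B_r(x)}v(t)\le Cr^{m-2+\alpha}$.
\end{proof}

\section{Linear estimates}\label{sec:linear}

\subsection{Triangular systems}

On a time interval of length at most $1$, consider the system
\begin{equation}\label{lin}
\pa_tY_i-\dv\Big(\sum_{k\le i}A_{ik}\nabla Y_k\Big)=F_i,\qquad\nabla Y_i\cdot\nu=0\qquad(1\le i\le n).
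\end{equation}
The scalar coefficients $A_{ik}(t,x)$ are smooth and satisfy $A_{ii}\ge1/\Lambda$ and $|A_{ik}|\le\Lambda$. In this subsection constants depend only on $\Om,n,\Lambda$, and not on the smoothness of the coefficients. By Young's inequality there are constants $\pi_1\gg\dots\gg\pi_n>0$ such that
\begin{equation}\label{coer}
\sum_{k\le i}\pi_iA_{ik}\,\xi_i\cdot\xi_k\ge\sum_i|\xi_i|^2\qquad(\xi_1,\dots,\xi_n\in\R^m).
\end{equation}
The usual energy estimates are thus available. In particular, for every constant vector $\ov Y$,
\begin{equation}\label{cacc}
\iint_{Q_\rho(z)}|\nabla Y|^2\le C\iint_{Q_{2\rho}(z)}\Big(\rho^{-2}|Y-\ov Y|^2+|F|\,|Y-\ov Y|\Big).
\end{equation}

It is well known that scalar regularity theory carries over to triangular systems (see for instance \cite{AmannIII}), and that local boundedness implies Gaussian bounds \cite{HK,CK}. We include the proof of the version we need.

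\begin{lem}\label{lem:lin}
There are $\theta\in]0,1[$, $D_0\ge1$ and $C$ with the following properties.

\noindent\textbf{a)} If $F=0$, then
$\displaystyle\sup_{Q_{r/2}(z)}|Y|+r^\theta[Y]_{C^\theta(Q_{r/2}(z))}\le C\Big(r^{-m-2}\iint_{Q_r(z)}|Y|^2\Big)^{1/2}$.

\noindent\textbf{b)} The Green matrix of \eqref{lin} satisfies $|G(t,x;t',x')|\le CK_{D_0(t-t')}(x,x')$, and its diagonal entries are nonnegative.
\end{lem}

\begin{proof}
a) For $n=1$ this is the De Giorgi--Nash--Moser estimate \cite{LSU,Moser}, extended to the boundary by flattening and reflection. Call $\theta_0$ its exponent and fix $\theta<\theta_0$. We argue by induction on $n$, and normalize $r^{-m-2}\iint_{Q_r(z)}|Y|^2=1$. By the induction hypothesis and \eqref{cacc}, the field $X:=\sum_{k<n}A_{nk}\nabla Y_k$ satisfies
\[
\iint_{Q_\rho(z')}|X|^2\le C\rho^m(\rho/r)^{2\theta}\qquad\big(z'\in Q_{3r/4}(z),\ \rho\le r/16\big).
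\]
Let $W$ be the weak solution of $\pa_tW=\dv(A_{nn}\nabla W+X\mathbf 1_{Q_\rho(z')})$ in $\Om$, with zero boundary flux, which vanishes at the initial time of $Q_\rho(z')$. The energy estimate gives $\sup_t\int_\Om W^2\le C\rho^m(\rho/r)^{2\theta}$, and $Y_n-W$ solves the homogeneous scalar equation in $Q_\rho(z')$. Hence the quadratic mean oscillation $\phi(\rho)$ of $Y_n$ on $Q_\rho(z')$ satisfies
\[
\phi(\varepsilon\rho)\le C\varepsilon^{\theta_0}\phi(\rho)+C(\varepsilon)(\rho/r)^\theta\qquad(0<\varepsilon\le1/2).
\]
Iterating with a small fixed $\varepsilon$, we get $\phi(\rho)\le C(\rho/r)^\theta$. Campanato's criterion concludes.

b) We use Davies' method. Let $F=0$, $\xi\in\R^m$ and $h=t-t'$. Testing with $\pi_ie^{2\xi\cdot x}Y_i$ gives
\[
\|e^{\xi\cdot x}Y(t)\|_{L^2}\le Ce^{C|\xi|^2h}\|e^{\xi\cdot x}Y(t')\|_{L^2}.
\]
By a), the propagator conjugated by $e^{\xi\cdot x}$ maps $L^2$ to $L^\infty$ with norm at most $Ch^{-m/4}e^{C|\xi|^2h}$. The adjoint system has the form \eqref{lin} once time and the order of the unknowns are reversed, so the same bound holds from $L^1$ to $L^2$. By composition,
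\[
|G(t,x;t',x')|\le Ch^{-m/2}e^{C|\xi|^2h-\xi\cdot(x-x')}.
\]
We optimize in $\xi$ and use the lower bound in \eqref{K1}. Finally $G$ is triangular, and $G_{ii}$ is the Green function of the scalar operator $\pa_t-\dv(A_{ii}\nabla\,\cdot\,)$.
\end{proof}

By \eqref{K2}, we may increase $D_0$ at the price of increasing $C$.

\subsection{A product of heat kernels}

Inequalities of the following type are classical in the perturbation theory of heat kernels \cite{Zhang}. What matters here is that the same width $D_1$ appears on both sides.

\begin{lem}\label{lem:3G}
Let $D_0\ge1$, $D_1:=2C_1^2D_0$ and $D_2:=4C_1^2D_1$. For $0<s<s'\le1$, $h:=s'-s$ and $x_0,x,x'\in\ov\Om$,
\[
K_{D_1s}(x_0,x)\,K_{D_0h}(x,x')\le C\,K_{D_1s'}(x_0,x')\Big[K_{D_1s}(x_0,x)+K_{D_2h}(x_0,x)+K_{D_2h}(x',x)\Big],
\]
with $C=C(\Om,D_0)$.
\end{lem}

\begin{proof}
Suppose first that $s\ge s'/(4C_1^2)$. By \eqref{K2},
\[
K_{D_1s}(x_0,x)\le CK_{D_1s'}(x_0,x')\,e^{|x-x'|^2/(2C_1D_0h)}.
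\]
By \eqref{K1}, the product of this exponential with $K_{D_0h}(x,x')$ is at most $CK_{D_2h}(x',x)$.

Suppose now that $s<s'/(4C_1^2)$. Then $s\le s'/2\le h\le s'$ and $D_1s'-D_0h\ge D_1s'/2$. By \eqref{K2},
\[
K_{D_0h}(x,x')\le CK_{D_1s'}(x_0,x')\,\Theta,\qquad\Theta:=e^{2C_1|x-x_0|^2/(D_1s')}.
\]
If $|x-x_0|^2\le s'$, then $\Theta\le C$. Otherwise, by \eqref{K1},
\[
K_{D_1s}(x_0,x)\,\Theta\le Cs^{-m/2}e^{-|x-x_0|^2/(2C_1D_1s)}\le Ch^{-m/2}e^{-|x-x_0|^2/(4C_1D_1h)}\le CK_{D_2h}(x_0,x).\qedhere
\]
\end{proof}

\section{Bounding one more species}\label{sec:step}

Throughout this section we assume that species $1,\dots,n-1$ are bounded, and we write $U:=(u_1,\dots,u_{n-1})$. On each interval $[t_*,\tau]$, $U$ solves a system \eqref{lin} with $A_{ik}=\pa P_i/\pa u_k$, with a uniform $\Lambda$, and with $|F|\le C(1+\sum_{j=1}^Nu_j)$.

Fix $t_*$, and let $z_0=(t_0,x_0)$ maximize $(t-t_*/2)^{m/2}u_n(t,x)$ over $[t_*/2,\tau]\times\ov\Om$. We may assume that the maximum is positive. Set
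\[
\delta:=\tfrac12(t_0-t_*/2),\qquad c_0:=2^{-m/2},\qquad M:=u_n(z_0)/c_0,\qquad y:=u_n/M .
\]
Then
\begin{equation}\label{y}
0\le y\le1\ \text{ on }[t_0-\delta,t_0]\times\ov\Om,\qquad y(z_0)=c_0,\qquad\int_\Om y(t)\le C/M .
\end{equation}
To prove that species $n$ is bounded, it suffices to show that
\begin{equation}\label{goal}
M\le C\delta^{-m/2}.
\end{equation}
Since $\delta\le1$, we may assume that $M$ exceeds any given uniform constant. The estimates of Section \ref{sec:apriori} are used with $t_*/2$ in place of $t_*$.

\subsection{The case $a_{nn}=0$}

\begin{prop}\label{prop:noself}
Let $n\ge2$, $a_{nn}=0$ and $J:=\{j>n:a_{jn}>0\}$. If every species $j\notin J$ is subcritical, then species $n$ is bounded.
\end{prop}

The idea is as follows. Where $u_n$ is large, the species in $J$ diffuse fast and \eqref{past} becomes effective. These species may however gather in small regions where $u_n$ is not large. We show that such regions require a large potential over the past, and we control the mass they carry by means of the potential over the future.

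\begin{proof}
We work on $[t_0-\delta,t_0]$ and set
\[
V:=\sum_{j\in J}u_j,\qquad S:=1+\sum_{j\notin J}u_j .
\]
Thus $|g_i|\le C(S+V)$, and $S$ satisfies \eqref{subpot}. The proof involves parameters $\vartheta\in]0,1/4]$, $R\ge1$, $\kappa\in]0,1/3]$ and $\varepsilon_0\in]0,1[$, which are chosen at the end. Constants do not depend on them unless this is displayed, and never depend on $M$ or $\delta$.

\paragraph{First step: entropy inequality.}
We have
\[
\pa_ty=\dv(\mu_n\nabla y+y\nabla\mu_n)+yg_n,\qquad\nabla\mu_n=\sum_{k<n}a_{nk}\nabla u_k,\qquad d_n\le\mu_n\le C.
\]
By \eqref{y}, $Y:=(U,y)$ is therefore a bounded solution of a system \eqref{lin} with a uniform $\Lambda$ and $|F|\le C(S+V)$. Define
\[
\ell:=\log\frac{1+\kappa}{y+\kappa},\qquad\lambda:=\log(1+1/\kappa)\ge\log4,\qquad\beta:=\frac y{y+\kappa}\in[0,1].
\]
Then $0\le\ell\le\lambda$, and $\ell\ge\lambda-\log 2\ge\lambda/2$ on $\{y\le\kappa\}$. A direct computation gives
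\begin{align*}
\pa_t\ell-\dv(\mu_n\nabla\ell-\beta\nabla\mu_n)&=-\mu_n|\nabla\ell|^2+\beta\nabla\ell\cdot\nabla\mu_n-\beta g_n\\
&\le-\tfrac{d_n}2|\nabla\ell|^2+C|\nabla U|^2+C(S+V).
\end{align*}
On the other hand, with the weights \eqref{coer} of the system for $U$,
\[
\pa_t\sum_{i<n}\pi_iu_i^2-\dv\Big(2\sum_{k\le i<n}\pi_iu_iA_{ik}\nabla u_k\Big)\le-2|\nabla U|^2+C(S+V).
\]
Hence, for a large uniform constant $C'$, the entropy density $q:=\ell+C'\sum_{i<n}\pi_iu_i^2$ satisfies
\begin{equation}\label{entropy}
\pa_tq-\dv\Big(\mu_n\nabla q+\sum_{k<n}A'_k\nabla u_k\Big)\le-c\big(|\nabla\ell|^2+|\nabla U|^2\big)+C(S+V).
\end{equation}
Here the coefficients
\[
A'_k=-\beta a_{nk}+2C'\Big(\sum_{k\le i<n}\pi_iu_iA_{ik}-\mu_n\pi_ku_k\Big)
\]
(the sum runs over $i$) are smooth, and bounded independently of $\kappa$ and $M$.

So $(U,q)$ also solves a system \eqref{lin} with a uniform $\Lambda$. We fix $D_0$ such that Lemma \ref{lem:lin} b) holds both for this system and for that of $Y$, and we take $D_1,D_2$ from Lemma \ref{lem:3G}. In Duhamel's formula for $q$, the source of the last equation is integrated against $G_{nn}\ge0$, so that its upper bound \eqref{entropy} is enough. Using $\ell\le q\le\ell+C$, and \eqref{subpot} for $S$, we obtain for $t_0-\delta\le t_1<t\le t_0$
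\begin{equation}\label{logpot}
\ell(t)\le C+Ce^{D_0(t-t_1)\Delta}\ell(t_1)+C\int_{t_1}^te^{D_0(t-t')\Delta}V(t')\dd t' .
\end{equation}

\paragraph{Second step: the potential of $V$.}
Let $t_1\in[t_0-\delta,t_0[$. For $t_1\le T\le t_0$, set
\[
\Gamma(t,x):=K_{D_1(t_0-t)}(x_0,x),\qquad I(T):=\int_{t_1}^{T}\!\!\int_\Om\Gamma V,\qquad
\eta:=\frac1{\kappa M}+\frac1\lambda\Big(1+\int_\Om\Gamma(t_1)\ell(t_1)\Big).
\]
We claim that there is a uniform constant $C_2$ such that
\begin{equation}\label{small}
C_2\eta<1\quad\Longrightarrow\quad I(t_0)\le C_2\eta .
\end{equation}

On $\{y>\kappa\}$ we have $P_j\ge a_{jn}\kappa Mu_j$ for all $j\in J$. Thus, by \eqref{past},
\begin{equation}\label{fast}
\int_{t_1}^{T}\!\!\int_\Om\Gamma V\,\mathbf 1_{\{y>\kappa\}}\le\frac C{\kappa M}\sum_{j\in J}\int_{t_1}^{T}\!\!\int_\Om\Gamma P_j\le\frac C{\kappa M}\big(1+I(T)\big).
\end{equation}
To treat $\{y\le\kappa\}$, we apply Lemma \ref{lem:3G} with $s=t_0-t$ and $s'=t_0-t'$, and then \eqref{future} at the points $(t',x_0)$ and $(t',x')$. For $t_1\le t'<T$ and $x'\in\Om$, this gives
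\[
\int_{t'}^{T}\!\!\int_\Om\Gamma(t,x)V(t,x)K_{D_0(t-t')}(x,x')\dd x\dd t\le C\big(1+I(T)\big)\,\Gamma(t',x').
\]
We multiply \eqref{logpot} by $\Gamma V$ and integrate. By Fubini's theorem and the last inequality,
\begin{equation}\label{pocket}
\int_{t_1}^{T}\!\!\int_\Om\Gamma V\,\mathbf 1_{\{y\le\kappa\}}\le\frac2\lambda\int_{t_1}^{T}\!\!\int_\Om\Gamma V\ell
\le\frac C\lambda\big(1+I(T)\big)\Big(I(T)+\int_\Om\Gamma(t_1)\ell(t_1)\Big).
\end{equation}
Adding \eqref{fast} and \eqref{pocket}, we find a uniform $C_2$ such that
\[
I(T)\le\tfrac14C_2\,\eta\,\big(1+I(T)\big)^2\qquad(t_1\le T\le t_0).
\]
If $C_2\eta<1$, the value $I(T)=1$ is excluded. Since $I$ is continuous and $I(t_1)=0$, we have $I<1$ throughout, and \eqref{small} follows.

\paragraph{Third step: choice of $t_1$.}
The function $f(s):=[e^{s\Delta}y(t_0-s)](x_0)$ is continuous on $[0,\delta]$, and $f(0)=c_0$. In this step and the next one, we suppose that
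\begin{equation}\label{drop}
f(\rho^2)=c_0/2\qquad\text{for some }\rho\text{ with }0<\rho^2\le\varepsilon_0\delta ,
\end{equation}
and we seek a contradiction. Put $r:=\rho/\vartheta$. We take $\varepsilon_0$ so small, depending on $\vartheta$ and $R$, that $2r^2\le\delta$ and $2Rr\le r_\Om$. Balls are centred at $x_0$.

Consider the probability density $\gamma:=\int_0^\infty e^{-\sigma}K_{\rho^2(1+\sigma)}(x_0,\cdot)\dd\sigma$. It solves $\gamma-\rho^2\Delta\gamma=K_{\rho^2}(x_0,\cdot)$ with the Neumann condition. Together with \eqref{K1} and \eqref{K2}, this gives
\[
\Delta\gamma\le\rho^{-2}\gamma,\qquad cK_{\rho^2}(x_0,\cdot)\le\gamma\le C\rho^{-m},\qquad\int_{\Om\setminus B_{Rr}}\gamma\le CR^{-2}.
\]
Since $\mu_n\le C$ and $g_n\le\bar r$,
\[
\frac{\mathrm d}{\mathrm dt}\int_\Om\gamma y=\int_\Om(\mu_n\Delta\gamma+g_n\gamma)\,y\le C\rho^{-2}\int_\Om\gamma y .
\]
By \eqref{drop} and Gronwall's lemma, there is $c_1=c_1(\vartheta)\in]0,1[$ such that $\int_\Om\gamma y(t)\ge3c_1$ for all $t\in[t_0-2r^2,t_0-r^2]$. For $R\ge R_0(\vartheta)$, the mass of $\gamma$ outside $B_{Rr}$ is at most $c_1$. As $y\le1$, we conclude that for all these times
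\begin{equation}\label{density}
\big|B_{Rr}\cap\{y(t)\ge c_1\}\big|\ge c(\vartheta)\,r^m .
\end{equation}
On this set, $\ell\le\log(2/c_1)$.

Let $\zeta$ be a cut-off function equal to $1$ on $B_{Rr}$ and to $0$ outside $B_{2Rr}$, with $|\nabla\zeta|\le C/(Rr)$. We multiply \eqref{entropy} by $\zeta^2$ and integrate. The flux is bounded by $C(|\nabla\ell|+|\nabla U|)$, and its contribution is absorbed by Young's inequality. Using $0\le q\le C\lambda$ and \eqref{morrey}, we get
\[
\int_{t_0-2r^2}^{t_0-r^2}\int_{B_{Rr}}|\nabla\ell|^2\le C(R)\,\lambda\,r^m .
\]
We choose $t_1\in[t_0-2r^2,t_0-r^2]$ such that $\int_{B_{Rr}}|\nabla\ell(t_1)|^2\le C(R)\lambda r^{m-2}$. By \eqref{density} and the Poincar\'e--Wirtinger inequality, $\int_{B_{Rr}}\ell(t_1)^2\le C(\vartheta,R)\lambda r^m$. Now $\Gamma(t_1)\le Cr^{-m}$, the mass of $\Gamma(t_1)$ outside $B_{Rr}$ is at most $CR^{-2}$, and $\ell\le\lambda$. For this $t_1$ we thus have
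\begin{equation}\label{eta}
\eta\le\frac1{\kappa M}+\frac{C(\vartheta,R)}{\sqrt\lambda}+\frac C{R^2}.
\end{equation}

\paragraph{Fourth step: conclusion.}
Let $H$ solve the linear system of $Y=(U,y)$ on $[t_1,t_0]$, with zero source and $H(t_1)=Y(t_1)$. By Lemma \ref{lem:lin} b), $|H|\le C$. Combining this with Lemma \ref{lem:lin} a) in $Q_r(z_0)$, we get $|H(t_0-\rho^2,x)-H(z_0)|\le C\big((\rho+|x-x_0|)/r\big)^\theta$ for all $x\in\Om$. Hence
\begin{equation}\label{Hosc}
\big|[e^{\rho^2\Delta}H(t_0-\rho^2)](x_0)-H(z_0)\big|\le C\vartheta^\theta .
\end{equation}
For $s\in\{0,\rho^2\}$, Duhamel's formula gives
\[
\big[e^{s\Delta}|Y-H|(t_0-s)\big](x_0)\le C\int_s^{t_0-t_1}\big[e^{(s+D_0(s'-s))\Delta}(S+V)(t_0-s')\big](x_0)\dd s' .
\]
Since $s'\le s+D_0(s'-s)<D_1s'$, \eqref{K2} shows that the kernel on the right is at most $C\,\Gamma(t_0-s',\cdot)$. By \eqref{subpot}, the right-hand side is then at most $C(r^\alpha+I(t_0))$. Taking the last component and using \eqref{Hosc}, we obtain
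\begin{equation}\label{contra}
\frac{c_0}2=f(0)-f(\rho^2)\le C_3\big(\vartheta^\theta+r^\alpha+I(t_0)\big),
\end{equation}
with a uniform constant $C_3$.

We now fix the parameters. First we choose $\vartheta$ such that $C_3\vartheta^\theta\le c_0/8$. Next we choose $R\ge R_0(\vartheta)$ large, then $\kappa$ small, and then $M_0$ large, so that for $M\ge M_0$ estimate \eqref{eta} ensures $C_2\eta<1$ and $C_3C_2\eta\le c_0/8$. Finally we choose $\varepsilon_0$ as required in the third step, and so small that $C_3r^\alpha\le c_0/8$. All these choices are uniform, and \eqref{small} now contradicts \eqref{contra}.

Therefore \eqref{drop} is impossible when $M\ge M_0$. By continuity of $f$, \eqref{K1} and \eqref{y},
\[
c_0/2<f(\varepsilon_0\delta)\le C(\varepsilon_0\delta)^{-m/2}/M,
\]
which is \eqref{goal}.
\end{proof}

\subsection{The case $a_{nn}>0$}

We first record the regularity of $U$ when the competition is subcritical. In the next lemma $n=N+1$ is allowed.

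\begin{lem}\label{lem:holder}
Assume that all species are subcritical. For each $t_*$ there is $\theta_1>0$ such that $\|U\|_{C^{\theta_1}([t_*,\tau]\times\ov\Om)}\le C$, and
\begin{equation}\label{gradU}
\iint_{Q_\rho(z)}|\nabla U|^2\le C\rho^{m+\theta_1}\qquad\text{whenever }Q_\rho(z)\subset[t_*,\tau]\times\Om.
\end{equation}
\end{lem}

\begin{proof}
By a covering argument it is enough to consider small $\rho$. Let $z=(t,x)$ with $t\ge t_*$, and let $r:=\sqrt\rho$, with $r^2\le t_*/2$ and $4\rho\le r$. Let $H$ solve the linear system of $U$ with zero source and $H(t-r^2)=U(t-r^2)$. By Lemma \ref{lem:lin} b) and \eqref{subpot}, $|H|\le C$ and $|U-H|\le Cr^\alpha$ on $[t-r^2,t]$. By Lemma \ref{lem:lin} a),
\[
\osc_{Q_{2\rho}(z)}U\le C\big((\rho/r)^\theta+r^\alpha\big)\le C\rho^{\theta_1},\qquad\theta_1:=\tfrac12\min(\theta,\alpha).
\]
This is the H\"older bound, and \eqref{gradU} follows from \eqref{cacc}.
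\end{proof}

\begin{prop}\label{prop:self}
Let $a_{nn}>0$. If $n=1$, or if all species are subcritical, then species $n$ is bounded.
\end{prop}

\begin{proof}
We assume $M\ge1$ and set $v:=\sum_{k<n}a_{nk}u_k$, so that $v=0$ if $n=1$. Then
\[
\pa_ty=\dv\big((d_n+v+2a_{nn}My)\nabla y+y\nabla v\big)+yg_n .
\]
Fix a smooth, convex, nondecreasing function $\Phi$ on $[0,1]$ which vanishes exactly on $[0,c_0/2]$. Fix also a smooth $\chi:[0,1]\to[c_0/4,1]$ with $\chi(y)=y$ for $y\ge c_0/2$. The coefficient $A:=d_n+v+2a_{nn}M\chi(y)$ lies between $cM$ and $CM$. The function $Z:=\Phi(y)$ satisfies
\begin{equation}\label{Z}
\pa_tZ-\dv\big(A\nabla Z+y\Phi'(y)\nabla v\big)=-\Phi''(y)\big(A|\nabla y|^2+y\nabla y\cdot\nabla v\big)+y\Phi'(y)g_n\le\frac CM|\nabla v|^2+C .
\end{equation}
Let $t_1:=t_0-\delta/M$, and let $G(t,x)$, $t_1\le t<t_0$, be the Neumann Green function of $\pa_t-\dv(A\nabla\,\cdot\,)$ from $(t,x)$ to $z_0$. After the change of time $t\mapsto Mt$, Lemma \ref{lem:lin} gives $0\le G(t,x)\le CK_{D_0M(t_0-t)}(x_0,x)$. We test \eqref{Z} with $G$. Since $Z\le Cy$, \eqref{y} yields
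\begin{equation}\label{Zrep}
\Phi(c_0)\le\frac{C\delta^{-m/2}}M+C\int_{t_1}^{t_0}\!\!\int_\Om\Big(|\nabla G|\,|\nabla v|+\frac1MG|\nabla v|^2\Big).
\end{equation}

We split $[t_1,t_0[$ into the intervals $T_\rho:=[t_0-\rho^2/M,\,t_0-\rho^2/(4M)[$, where $\rho=2^{-k}\sqrt\delta$, $k\ge0$. For each $\rho$ we cover $\Om$ by balls $B_\rho(x_l)$ with bounded overlap. The numbers $e_l:=\exp(-c|x_l-x_0|^2/\rho^2)$ then have a uniformly bounded sum. For $c$ small, $G\le C\rho^{-m}e_l$ on $[t_0-\rho^2/M,t_0-\rho^2/(8M)]\times B_{2\rho}(x_l)$. The local energy estimate for the backward equation solved by $G$, and \eqref{gradU} in $Q_\rho(t_0,x_l)$, give
\[
\iint_{T_\rho\times B_\rho(x_l)}|\nabla G|^2\le\frac CM\rho^{-m}e_l^2,\qquad\iint_{T_\rho\times B_\rho(x_l)}|\nabla v|^2\le C\rho^{m+\theta_1}.
\]
By the Cauchy--Schwarz inequality, $T_\rho\times B_\rho(x_l)$ contributes at most $CM^{-1/2}\rho^{\theta_1/2}e_l$ to the integral in \eqref{Zrep}. Summing over $l$ and $\rho$, we obtain
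\[
\Phi(c_0)\le C\big(\delta^{-m/2}M^{-1}+M^{-1/2}\big),
\]
which implies \eqref{goal}.
\end{proof}

\section{Proof of Existence}\label{sec:existence}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{All species are bounded.} We keep the setting of Section \ref{sec:not} and argue by induction. If $a_{11}=0$, then $e^{-\bar rt}u_1$ is a subsolution of a heat equation, and species $1$ is bounded by \eqref{K1}. If $a_{11}>0$, we use Proposition \ref{prop:self}.

Let $n\ge2$, and assume that species $1,\dots,n-1$ are bounded. By Lemma \ref{lem:sub}, species $j$ is subcritical, except possibly when
\begin{equation}\label{exc}
a_{jj}=0\quad\text{and}\quad a_{jk}>0\ \text{ for some }k\text{ with }n\le k<j .
\end{equation}
By \eqref{H}, \eqref{exc} implies $a_{jn}>0$ and $a_{nn}=0$. If $a_{nn}=0$, every $j$ satisfying \eqref{exc} thus belongs to $J$, and Proposition \ref{prop:noself} applies. If $a_{nn}>0$, no $j$ satisfies \eqref{exc}, and Proposition \ref{prop:self} applies. In both cases species $n$ is bounded. (When $m=1$, all species are subcritical by \eqref{mass}, and \eqref{H} is not needed.)

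\medskip
\emph{Gradient bound.} Lemma \ref{lem:holder} with $n=N+1$ now bounds $u$ in a H\"older space on every $[t_*,\tau]\times\ov\Om$. We write the $i$-th equation as the scalar conormal problem
\[
\pa_tu_i-\dv(A_{ii}\nabla u_i+X_i)=u_ig_i,\qquad X_i:=\sum_{k<i}A_{ik}\nabla u_k .
\]
Its coefficient $A_{ii}\ge d_i$ is H\"older continuous and its right-hand side is bounded. For such a problem, a H\"older bound for $X_i$ gives a H\"older bound for $\nabla u_i$, up to $\pa\Om$, at later times \cite{Lieb}. Since $X_1=0$, an induction on $i$ gives
\begin{equation}\label{final}
\|u(\tau)\|_{C^{1,\theta}(\ov\Om)}\le C,
\end{equation}
with $\theta$ and $C$ depending only on $\Om,\cP,\tau,L$.

\medskip
\emph{Proof of i).} The diffusion matrix $(\pa P_i/\pa u_k)$ is triangular, with positive diagonal on a neighbourhood of $[0,\infty[^N$. By Amann's theorem \cite{AmannII,Amann93}, there is a unique maximal solution in $C([0,T^*[;W^{1,p}(\Om)^N)\cap C^\infty(]0,T^*[\times\ov\Om)^N$. It is nonnegative, and if $T^*<\infty$ its $W^{1,p}$ norm is unbounded as $t\to T^*$. Suppose $T^*<\infty$. By \eqref{massode}, the $L^1$ norm is bounded on $[0,T^*[$. We apply \eqref{final} on the intervals $[t-\tau,t]$, with $\tau=\min(1,T^*/2)$ and $T^*/2<t<T^*$. This bounds the $W^{1,p}$ norm, a contradiction.

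\medskip
\emph{Proof of ii) and iii).} Estimate \eqref{smoothing} follows from \eqref{massode} and from \eqref{final} applied on $[t+\tau/2,t+\tau]$. If all $b_{ii}$ are positive, \eqref{massode} gives $\|u(t)\|_{L^1}\le C(\Om,\cP)(1+1/t)$ for every initial datum, and iii) follows from ii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AmannII} H.~Amann. Dynamic theory of quasilinear parabolic equations. II. Reaction-diffusion systems. \emph{Differential Integral Equations}, 3:13--75, 1990.

\bibitem{AmannIII} H.~Amann. Dynamic theory of quasilinear parabolic systems. III. Global existence. \emph{Math. Z.}, 202:219--250, 1989.

\bibitem{Amann93} H.~Amann. Nonhomogeneous linear and quasilinear elliptic and parabolic boundary value problems. In \emph{Function spaces, differential operators and nonlinear analysis}, Teubner-Texte Math. 133, pages 9--126, 1993.

\bibitem{BGZ} X.~Bai, H.~Guo, and M.~Zhou. Global classical solutions and uniform boundedness for the two-species SKT system. arXiv:2612.32914.

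\bibitem{Bert} A.~Bertolino. Refined blow-up criteria and global solutions for triangular cross-diffusion systems. arXiv:2607.01857.

\bibitem{BDD} H.~Bouton, L.~Desvillettes, and H.~Dietert. Global strong solutions for the triangular Shigesada-Kawasaki-Teramoto cross-diffusion system in three dimensions and parabolic regularisation for increasing functions. arXiv:2503.08186.

\bibitem{CDJ} X.~Chen, E.~S. Daus, and A.~J\"ungel. Global existence analysis of cross-diffusion population systems for multiple species. \emph{Arch. Ration. Mech. Anal.}, 227:715--747, 2018.

\bibitem{CK} J.~Choi and S.~Kim. Green's function for second order parabolic systems with Neumann boundary condition. arXiv:1301.1537.

\bibitem{CLY} Y.~S. Choi, R.~Lui, and Y.~Yamada. Existence of global solutions for the Shigesada-Kawasaki-Teramoto model with strongly coupled cross-diffusion. \emph{Discrete Contin. Dyn. Syst.}, 10:719--730, 2004.

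\bibitem{DM} L.~Desvillettes and A.~Moussa. Perturbative global solutions of a large class of cross diffusion systems in any dimension. arXiv:2403.00391.

\bibitem{DT} L.~Desvillettes and A.~Trescases. New results for triangular reaction cross diffusion system. arXiv:1408.5814.

\bibitem{FJ} K.~Fujie and J.~Jiang. Comparison methods for a Keller--Segel-type model of pattern formations with density-suppressed motilities. arXiv:2001.01288.

\bibitem{GMT} J.~Guerand, A.~Menegaki, and A.~Trescases. Global smooth solutions for triangular reaction-cross diffusion systems. arXiv:2202.10256.

\bibitem{GSC} P.~Gyrya and L.~Saloff-Coste. \emph{Neumann and Dirichlet heat kernels in inner uniform domains}. Ast\'erisque 336, 2011.

\bibitem{HNP} L.~T. Hoang, T.~V. Nguyen, and T.~V. Phan. Gradient estimates and global existence of smooth solutions to a cross-diffusion system. \emph{SIAM J. Math. Anal.}, 47:2122--2177, 2015.

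\bibitem{HK} S.~Hofmann and S.~Kim. Gaussian estimates for fundamental solutions to certain parabolic systems. \emph{Publ. Mat.}, 48:481--496, 2004.

\bibitem{LSU} O.~A. Ladyzhenskaya, V.~A. Solonnikov, and N.~N. Ural'ceva. \emph{Linear and quasilinear equations of parabolic type}. American Mathematical Society, 1968.

\bibitem{Le16} D.~Le. Global existence and regularity results for large cross diffusion models on planar domains. arXiv:1605.00043.

\bibitem{Le19} D.~Le. Global existence for some cross diffusion systems with equal cross diffusion/reaction rates. arXiv:1910.07260.

\bibitem{Lieb} G.~M. Lieberman. H\"older continuity of the gradient of solutions of uniformly parabolic equations with conormal boundary conditions. \emph{Ann. Mat. Pura Appl.}, 148:77--99, 1987.

\bibitem{LNW} Y.~Lou, W.-M. Ni, and Y.~Wu. On the global existence of a cross-diffusion system. \emph{Discrete Contin. Dynam. Systems}, 4:193--203, 1998.

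\bibitem{Moser} J.~Moser. A Harnack inequality for parabolic differential equations. \emph{Comm. Pure Appl. Math.}, 17:101--134, 1964.

\bibitem{Moussa} A.~Moussa. From non-local to classical SKT systems: triangular case with bounded coefficients. arXiv:1711.08662.

\bibitem{PS} M.~Pierre and D.~Schmitt. Blowup in reaction-diffusion systems with dissipation of mass. \emph{SIAM J. Math. Anal.}, 28:259--269, 1997.

\bibitem{SC} L.~Saloff-Coste. \emph{Aspects of Sobolev-type inequalities}. Cambridge University Press, 2002.

\bibitem{SKT} N.~Shigesada, K.~Kawasaki, and E.~Teramoto. Spatial segregation of interacting species. \emph{J. Theoret. Biol.}, 79:83--99, 1979.

\bibitem{Tres} A.~Trescases. On triangular reaction cross-diffusion systems with possible self-diffusion. arXiv:1503.07468.

\bibitem{Zhang} Q.~S. Zhang. Gaussian bounds for the fundamental solutions of $\nabla(A\nabla u)+B\nabla u-u_t=0$. \emph{Manuscripta Math.}, 93:381--390, 1997.

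\end{thebibliography}

\end{document}
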